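\documentclass[11pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\MSF}{MSF}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\title{The number of maximal sum-free subsets of lattice cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron and Erd\H{o}s asked how many sum-free subsets $[n]$ has, and how many of them are maximal. The first question was recently answered for all lattice cubes $[n]^d$. For the second, Balogh, Liu, Sharifzadeh, and Treglown showed that $[n]$ has $2^{(1/4+o(1))n}$ maximal sum-free subsets, roughly the square root of the total number. We answer the second question in every sufficiently large fixed dimension: $[n]^d$ has $2^{(v_d/2+o(1))n^d}$ maximal sum-free subsets, where $v_d$ is the volume of $\{x\in[0,1]^d: d/3<x_1+\dots+x_d<2d/3\}$. This is exponentially smaller than the square root of the total number. We also show that almost every maximal sum-free set contains a point near $(n,\dots,n)$ and lies almost entirely in this middle third, which differs from the largest sum-free stripe. The proof combines containers and link graphs with a small-set expansion inequality and two weighted forms of the extremal theorem of Keevash and Lim.
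\end{abstract}

\section{Introduction}
Let $[n]\ce\{1,\dots,n\}$. A set $A\subseteq[n]^d$ is \emph{sum-free} if $x+y\notin A$ for all $x,y\in A$, including $x=y$. It is \emph{maximal sum-free} if, in addition, no other sum-free subset of $[n]^d$ contains it. We write $\MSF([n]^d)$ for the number of maximal sum-free subsets of $[n]^d$.

Let $c_d$ be the largest volume of a stripe $\{u\le x_1+\dots+x_d<2u\}$ in the unit cube. The largest sum-free subset of $[n]^d$ has size $c_dn^d+O_d(n^{d-1})$. This is due to Elsholtz and Rackham~\cite{ER} for $d=2$ and to Keevash and Lim~\cite{KL} in general, after Lepsveridze and Sun~\cite{LS} had found the main term for $d=3,4$. The number of all sum-free subsets is $2^{c_dn^d+O_d(n^{d-1})}$. For $d=1$ this is the Cameron--Erd\H{o}s conjecture, proved by Green~\cite{Gr04} and Sapozhenko~\cite{Sa}. Ghosal~\cite{Gh} proved it for $d=2$, and Luo~\cite{Luo} for every $d\ge3$.

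Up to the error term, the subsets of one extremal set already account for this number. Cameron and Erd\H{o}s~\cite{CE} therefore raised the problem of counting the maximal sum-free sets, and showed that $\MSF([n])\ge2^{\lfloor n/4\rfloor}$. Upper bounds were given by {\L}uczak and Schoen~\cite{LuS} and by Wolfovitz~\cite{Wo}. Balogh, Liu, Sharifzadeh, and Treglown then proved that $\MSF([n])=2^{(1/4+o(1))n}$~\cite{BLST1}, and later found an asymptotic formula~\cite{BLST2}. As far as we know, the exponent has not been determined in any dimension $d\ge2$.

Since $1/4=c_1/2$, one might expect the exponent to be $c_d/2$ in general. We show that this is not so, and we find the correct exponent in all large dimensions. Define the \emph{middle third}
\[
T\ce\{x\in\{0,\dots,n\}^d: dn/3<x_1+\dots+x_d<2dn/3\},
\]
and let $v_d\ce\lim_{n\to\infty}|T|/n^d$. The optimal stripe is unique and has $u>d/3$~\cite{KL}, so $v_d<c_d$.

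\begin{theorem}\label{thm:main}
There is $d_0$ such that, for every fixed $d\ge d_0$,
\[
\MSF([n]^d)=2^{(v_d/2+o(1))n^d}.
\]
\end{theorem}

The lower bound holds for every $d$ and adapts the construction in~\cite{CE}. Take the corner $s=(n,\dots,n)$ together with one point from each pair $\{x,s-x\}$ of distinct points of $T\cap[n-1]^d$. The resulting set is sum-free, and no two such sets lie in a common sum-free set. Our second result says that this construction reflects the typical structure.

\begin{theorem}\label{thm:structure}
Let $d\ge d_0$ and $\zeta>0$ be fixed. All but a $2^{-\Omega(n^d)}$ proportion of the maximal sum-free subsets of $[n]^d$ contain a point whose coordinates are all at least $(1-\zeta)n$, and have at most $\zeta n^d$ points outside $T$.
\end{theorem}

We do not determine the exponent in small dimensions. There we have the following bound, which for $d=3$ places it between $1/3$ and $0.347$.

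\begin{theorem}\label{thm:all}
For every fixed $d\ge3$, we have $\MSF([n]^d)\le2^{(c_d/2+o(1))n^d}$.
\end{theorem}

As in~\cite{Wo,BLST1}, we first reduce the problem to counting maximal independent sets in a \emph{link graph} on a sum-free set $B$. For $d=1$, it is then enough to bound this count by $2^{|B|/2}$, but such a bound cannot give Theorem~\ref{thm:main}. We instead give each point a weight that depends on its position. One proposition bounds the logarithm of the count by the weight of $B$, and another bounds the weight of every sum-free set. The main difficulty is that the first bound fails for certain edges of the link graph. We prove an expansion lemma to show that these edges force many more edges elsewhere, which cost more than they gain.

Section~\ref{sec:setup} states the two propositions and derives Theorems~\ref{thm:main} and~\ref{thm:structure} from them. Section~\ref{sec:mis} contains a general bound for link graphs, and Section~\ref{sec:expansion} contains the expansion lemma. The propositions are proved in Sections~\ref{sec:link} and~\ref{sec:weight}. We discuss open problems in Section~\ref{sec:concluding} and prove Theorem~\ref{thm:all} in Appendix~\ref{app:all}.

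\section{Link graphs and two propositions}\label{sec:setup}
Let $[0,n]\ce\{0,\dots,n\}$, $Q\ce[0,n]^d$, and $N\ce|Q|$. The integer $n$ is always large in terms of $d$. The notation $o(\cdot)$ refers to $n\to\infty$ with $d$ fixed, and it is uniform over the sets involved. We write $o_d(1)$ for a quantity that tends to $0$ as $d\to\infty$. Logarithms without a base are natural, and vectors are compared coordinatewise. Put $\eps\ce1-v_d$. Hoeffding's inequality gives $\eps\le2e^{-d/18}$.

For a vector $x\in[0,n]^k$, let
\[
\bar x\ce(n,\dots,n)-x,\qquad h(x)\ce(x_1+\dots+x_k)/n,\qquad h_j(x)\ce h(x)-x_j/n.
\]
For a set $A$ of vectors, let $\bar A\ce\{\bar x:x\in A\}$.

\subsection{Link graphs}
For $S\subseteq[n]^d$, the \emph{link graph} $\G_S$ has vertex set $Q$, and distinct $x,y$ are adjacent if one of $x+y$, $x-y$, $y-x$ lies in $S$. We call $(S,B)$ \emph{admissible} if
\begin{itemize}
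\item $S$ and $B$ are disjoint sum-free subsets of $[n]^d$ and $|S|=o(N)$;
\item $S\cup\{x\}$ is sum-free for every $x\in B$;
\item the induced graph $\G_S[B]$ has maximum degree at most $\log n$.
\end{itemize}
The following is the reduction of~\cite{BLST1}, followed by the degree reduction of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:reduction}
There is a family of $2^{o(N)}$ admissible pairs such that every maximal sum-free subset of $[n]^d$ equals $S\cup I$ for some pair $(S,B)$ in the family and some maximal independent set $I$ of $\G_S[B]$.
\end{lemma}

\begin{proof}
The container theorem~\cite{BMS,ST} and Green's removal lemma~\cite{Gr05} give $2^{o(N)}$ pairs $(B_0,C_0)$ of disjoint subsets of $[n]^d$, with $B_0$ sum-free and $|C_0|=o(N)$, such that every sum-free set lies in some $B_0\cup C_0$; see~\cite[Section~2]{Gh}. Let $M\subseteq B_0\cup C_0$ be maximal sum-free.

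Write $B(S)$ for the set of $x\in B_0\sm S$ such that $S\cup\{x\}$ is sum-free. Start with $S=M\cap C_0$. While some point of $M\sm S$ has degree more than $\log n$ in $\G_S[B(S)]$, add it to $S$. Each step removes that point and its neighbors from $B(S)$, so we finish with $|S|=o(N)$. Let $B$ consist of the vertices of degree at most $\log n$ in $\G_S[B(S)]$. The pair $(S,B)$ is admissible and is determined by $S$ and $B_0$, so there are $2^{o(N)}$ possibilities.

The set $I\ce M\sm S$ is independent in $\G_S[B]$. If $x\in B\sm I$, then $M\cup\{x\}$ contains a solution of the forbidden equation that uses $x$. This solution lies neither in $B_0$ nor in $S\cup\{x\}$, so its other two points belong to $I$ and to $S$. Hence $x$ has a neighbor in $I$.
\end{proof}

\subsection{Regions and weightings}
For $x\in Q$, let $\delta(x)\ce h_1(x)/(d-1)-1/2$, so that $\delta(\bar x)=-\delta(x)$. Define
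\begin{gather*}
K\ce\{x\in Q:|h(x)-d/2|\le d/6-5\},\qquad E\ce\{x\in Q:|h(x)-d/2|>d/6+\sqrt d\},\\
\Gamma_j\ce\{x\in Q:d/3<h_j(x)<2d/3-1\}\quad(j\in[d]).
\end{gather*}
These sets are invariant under $x\mapsto\bar x$, and $K\subseteq\Gamma_j\subseteq T$.

\begin{definition}[Weightings]
Let $d^{-1/2}\le a\le1/100$. A \emph{weighting with threshold $a$} has one of two types, given by
\begin{align*}
\text{type I:}\quad&\lambda\ce1/3,&L&\ce\{x:\delta(x)>a\},\\
\text{type II:}\quad&\lambda\ce2/3,&L&\ce\{x:\delta(x)<-a,\ x_1>n/2\}\cup\{x:\delta(x)>a,\ x_1<n/2\}.
\end{align*}
The points of $L$ are \emph{light}, those of $C\ce\{x:|\delta(x)|\le a\}$ are \emph{central}, and those of $H\ce Q\sm(L\cup C)$ are \emph{heavy}. The weighting $w$ equals $(1-\lambda)/2$ on $L$, $1/2$ on $C$, and $(1+\lambda)/2$ on $H$. The \emph{value} of $B\subseteq Q$ is
\[
\val_w(B)\ce\sum_{x\in B}w(x)+|B\cap E|+0.27\,|C\sm B|+0.001\,|K\sm B|.
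\]
\end{definition}

The last three terms provide room for errors. The two types correspond to the two ways in which a link graph can be close to a perfect matching of $Q$: by reflection in the center, or by translation through half a side.

\subsection{Two main propositions}
Let $\mis(G)$ denote the number of maximal independent sets of a graph $G$.

\begin{proposition}[Link-graph bound]\label{prop:link}
Let $d$ be sufficiently large. Let $(S,B)$ be admissible, let $G\ce\G_S[B]$, and suppose that $\log_2\mis(G)\ge(1/2-\eps)N$. After a permutation of the coordinates, one of the following holds.
\begin{enumerate}[(1)]
\item For some $s\in S$ and some weighting $w$ of type I,
\[
\log_2\mis(G)\le\val_w(B)-\frac{1-\min_js_j/n}{10^6d}\,N+o(N).
\]
\item For some weighting $w$ of type II, $\log_2\mis(G)\le\val_w(B)+\eps N/100+o(N)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Weighted extremal bound]\label{prop:weight}
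Let $d$ be sufficiently large and let $B\subseteq Q$ be sum-free.
\begin{enumerate}[(1)]
\item If $w$ has type I, then $\val_w(B)\le v_dN/2-|\Gamma_j\sm B|/10+o(N)$ for every $j\in[d]$.
\item If $w$ has type II, then $\val_w(B)\le v_dN/2-\eps N/20+o(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure} assuming Propositions~\ref{prop:link} and~\ref{prop:weight}]
Since $1/2-\eps<v_d/2$, the two propositions give $\log_2\mis(\G_S[B])\le v_dN/2+o(N)$ for every admissible pair. With Lemma~\ref{lem:reduction} and the construction in the introduction, this proves Theorem~\ref{thm:main}.

Suppose that $M=S\cup I$ lacks one of the properties in Theorem~\ref{thm:structure}. It suffices to show that its pair satisfies $\log_2\mis(\G_S[B])\le v_dN/2-\Omega(N)$, with a constant depending on $d$ and $\zeta$. Only alternative~(1) of Proposition~\ref{prop:link} needs attention. If $M$ has no point near the corner, then $\min_js_j<(1-\zeta)n$ and we are done.

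Otherwise $|M\sm T|>\zeta n^d$. For some $\zeta'=\zeta'(d,\zeta)>0$, the set $B$ then contains a point $x$ with $|h(x)-d/2|\ge d/6+\zeta'$ and with all coordinates between $\zeta'n$ and $(1-\zeta')n$. Choose $t\in\{x,\bar x\}$ with $h(t)\ge2d/3+\zeta'$. We can write $t=y+z$ with nonnegative real vectors satisfying $y_1=z_2=0$ and $h(y)=h(z)$. Perturbing each coordinate by at most $\zeta'n/(10d)$ gives $\Omega(N)$ representations $t=y+z$ with $y\in\Gamma_1$ and $z\in\Gamma_2$. If $t=x$, then $y\notin B$ or $z\notin B$. If $t=\bar x$, then $x+y=\bar z$, so $y\notin B$ or $\bar z\notin B$. Thus $|\Gamma_1\sm B|+|\Gamma_2\sm B|=\Omega(N)$, and Proposition~\ref{prop:weight}~(1) gives the required saving.
\end{proof}

\section{Maximal independent sets and triangles}\label{sec:mis}
Let $\im(G)$ be the largest number of edges in an induced matching of $G$, and let $\tau(G)$ be the largest number of vertex-disjoint triangles. None of $\mis$, $\im$, $\tau$ increases when we pass to an induced subgraph. The next lemma is a stability form of the theorem of Hujter and Tuza~\cite{HT}. Bounds of this kind were proved by Kahn and Park~\cite{KP} for $\im$ and by Palmer and Patk\'os~\cite{PP} for $\tau$. We need both parameters at once.

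\begin{lemma}\label{lem:mis}
Every graph $G$ satisfies $\log_2\mis(G)\le0.49\,|V(G)|+0.02\im(G)+0.12\,\tau(G)$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Both sides are additive over components, so assume that $G$ is connected. The bound holds for $K_1$, $K_2$, and $K_3$. Put $q\ce2^{-0.49}<0.713$, and write $N[v]$ for the closed neighborhood of $v$.

If some $v$ has degree at least $3$, use $\mis(G)\le\mis(G-v)+\mis(G-N[v])$ and $q+q^4<1$. If $G$ is a path on at least three vertices, take an end $v$ with neighbor $u$, and use $\mis(G)\le\mis(G-N[v])+\mis(G-N[u])$ and $q^2+q^3<1$. If $G$ is a cycle of length at least $4$, take $v$ with neighbors $u,u'$, and use
\[
\mis(G)\le\mis(G-N[v])+\mis(G-N[u])+\mis(G-N[u']-u)
\]
and $2q^3+q^4<1$.
\end{proof}

Fix an admissible pair $(S,B)$ and let $G\ce\G_S[B]$. For $s\in S$, an edge $\{x,s-x\}$ has the \emph{sum label} $(s,+)$, and an edge $\{x,x+s\}$ has the \emph{difference label} $(s,-)$. An edge has at most two labels. For an integer $r$, let $\beta_r(x)$ be the density of $B$ in the cube $x+R$, where $R\ce\{-r,\dots,r\}^d$.

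\begin{lemma}\label{lem:triangles}
Let $n/\log n\le r=o(n)$ and $X\ce\{x\in B:\beta_r(x)\le5/9\}$. Then $G-X$ has $o(N)$ triangles. If $Y$ is $Q$ or the central region of a weighting, then $0.12\,|X\cap Y|\le0.27\,|Y\sm B|+o(N)$.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of $G-X$. For either choice of sign, at least $|R|/9$ vectors $v\in R$ satisfy $x+v\in B$ and $y\pm v\in B$. Hence each label of $xy$ occurs on $\Omega(|R|)$ edges of $G$. As $G$ has at most $N\log n$ edges, only $O(\log^{d+1}n)$ labels occur in $G-X$.

Choose a label on each edge of a triangle. Zero or two sum labels would give a solution of $s_1+s_2=s_3$ in $S$. If there are one or three sum labels, then the labels determine the triangle up to $O(1)$ choices. This proves the first assertion.

For the second, count the pairs $(x,v)\in(X\cap Y)\times R$ with $x+v\notin B$. We get $\frac49|X\cap Y|\le|(Y+R)\sm B|\le|Y\sm B|+o(N)$.
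\end{proof}

\section{An expansion lemma}\label{sec:expansion}
Let $K'\ce\{x\in Q:|h(x)-d/2|\le d/6-6\}$. The next lemma concerns pairs in which one point is low and the other is near the middle of the cube or above it. It says that a set meeting all representations of their sums in $K'$ is much larger than the number of pairs.

\begin{lemma}[Expansion]\label{lem:expansion}
For every $0<a\le1/100$ there is $0<\eta(a)<a$ such that the following holds for sufficiently large $d$. Let $y^1,\dots,y^m\in Q\sm E$ be distinct and let $z^1,\dots,z^m\in Q\sm E$ be distinct, with
\[
y^i+z^i\in Q,\qquad\delta(y^i)\le-a,\qquad\delta(z^i)\ge-\eta(a)\qquad(i\in[m]).
\]
Suppose that $F\subseteq Q$ meets every pair of distinct points $y,z\in K'$ whose sum is one of the $y^i+z^i$. Then $m\le|F|/d^3$.
\end{lemma}

We move mass at random from $z^i$ to $y^i$ and show that both points become spread out. For $y^i$, this is a double count of LYM type. For $z^i$, we use the idea of Kahn, Kalai, and Linial~\cite{KKL} that a small set has little weight in low degrees. Coordinates in which $z^i$ is close to $0$ require separate treatment.

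\begin{proof}
Let $\xi>0$ be sufficiently small in terms of $a$, and put $\kappa\ce\xi^4$ and $\eta(a)\ce\gamma\ce\xi^5$. Then $h(y^i)\le(1/2-a)d+1$ and $h(z^i)\ge(1/2-2\gamma)d$. Call a coordinate $j$ \emph{thin} for $z$ if $z_j<\lfloor\gamma n\rfloor$.

\medskip\noindent\emph{Slides.}
Consider a pair $(y,z)$ and integer capacities $0\le k_j\le z_j$ with $\sum_jk_j/n\ge(1/2-3\gamma)d$. A \emph{slide at rate $\rho$} replaces $(y,z)$ by $(y+v,z-v)$, where the $v_j$ are independent, $v_j$ takes each of the values $1,\dots,k_j$ with probability $\rho/n$, and $v_j=0$ otherwise. We only use $\rho\in\{\gamma,\xi^2\}$. Put $\rho'\ce\rho/(1-\rho)$ and $\Lambda\ce e^{-\rho(1/2-3\gamma)d}$. Any given vector $v$ has probability at most
\begin{equation}\label{eq:slide}
\Lambda\,(\rho'/n)^{|\{j:v_j\ne0\}|}.
\end{equation}
The mean of $h(v)$ lies between $\rho d/9$ and $0.6\rho d$, and its variance is at most $\rho d$. Hence $\rho d/10\le h(v)\le\rho d$ with probability at least $1/2$.

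Call an outcome $(y,z)$ obtained from $(y^i,z^i)$ \emph{good} if $\rho d/20\le h(y)-h(y^i)\le2\rho d$. A good outcome satisfies
\[
d/3+6\le h(y)\le(1/2-a/2)d<(1/2-2\gamma-2\rho)d\le h(z)\le2d/3-6,
\]
so $y\in F$ or $z\in F$. Suppose that, before the slide, the expected number of pairs with any given first point is at most $A$. By~\eqref{eq:slide}, the expected number of good outcomes with a given first point $y$ is at most
\begin{equation}\label{eq:yside}
A\Lambda\prod_j(1+\rho'y_j/n)\le A\Lambda e^{\rho'(1/2-a/2)d}\le Ae^{-\rho ad/4}.
\end{equation}

\medskip\noindent\emph{Many thin coordinates.}
Consider the $m'$ pairs for which $z^i$ has more than $\kappa d$ thin coordinates. Apply a slide at rate $\rho=\gamma$ with $k_j=\max\{0,z^i_j-\lfloor\gamma n\rfloor\}$. This changes neither the set of thin coordinates nor their values. Therefore the expected number of good outcomes with a given second point $z$ is at most
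\[
\Lambda\prod_{j\text{ not thin}}\bigl(1+\rho'(1-z_j/n)\bigr)\le\Lambda e^{\rho'(d-h(z)-\kappa d/2)}\le e^{-\gamma\kappa d/4},
\]
where we used $h(z)\ge(1/2-4\gamma)d$. Together with~\eqref{eq:yside} for $A=1$, this gives
\begin{equation}\label{eq:many}
m'/2\le\bigl(e^{-\gamma ad/4}+e^{-\gamma\kappa d/4}\bigr)|F|.
\end{equation}

\medskip\noindent\emph{Few thin coordinates.}
Fix $J\subseteq[d]$ with $|J|\le\kappa d$, let $I\ce[d]\sm J$, and consider the $m_J$ pairs for which $J$ is the set of thin coordinates of $z^i$. We perform three steps, each preserving $t\ce y+z$.
\begin{enumerate}[(i)]
\item Independently for $j\in J$, resample $z_j$ uniformly among the integers from $\lfloor t_j/3\rfloor$ to $t_j-\lfloor t_j/3\rfloor$.
\item Independently for $j\in I$, move a uniform amount in $[0,\lfloor\gamma n\rfloor]$ from $z_j$ to $y_j$.
\item Apply a slide at rate $\rho=\xi^2$, with $k_j=z_j$ for $j\in I$ and $k_j=0$ for $j\in J$.
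\end{enumerate}
The first two steps change $h(y)$ by at most $2\kappa d$, so the outcome is good with probability at least $1/2$.

Step~(i) produces a given value $u_j$ of $z_j$, or of $y_j$, with probability at most $3/(u_j+1)$. It can do so only if $t_j\le3u_j+2$, which leaves at most $3(u_j+1)$ possibilities for each of the original coordinates $y^i_j$ and $z^i_j$. Step~(ii) is a random translation whose law is the same for all pairs. Hence, after step~(ii), the expected number of pairs with a given first point, or a given second point, is at most $A\ce9^{|J|}$. Write $A\,g(z)$ for the expected number with second point $z$. Then $0\le g\le1$ and $\sum g\le m_J$.

Fix $u\in[0,n]^J$, and let $g_u$ be the restriction of $g$ to $z_J=u$. We regard it as a function on $[0,n]^I$ with the uniform probability measure. By Hoeffding's inequality, there are at most $e^{-a^2d}(n+1)^{|I|}$ possibilities for $y^i_I$. Counting the pairs by their points $y^i$ as above shows that $g_u$ has mean at most $e^{-a^2d}$. For $P\subseteq I$, step~(ii) produces a given value of $z_P$ with probability at most $(\gamma n)^{-|P|}$. The same count therefore gives
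\[
\mathbb E[g_u\mid z_P]\le e^{-a^2d}(2/\gamma)^{|P|}.
\]
Let $g_u=\sum_{P\subseteq I}g_{u,P}$ be the orthogonal (Efron--Stein) decomposition, in which $g_{u,P}$ depends only on $z_P$ and has mean zero in each of these coordinates. Then
\[
\|g_{u,P}\|_2^2\le\bigl\|\mathbb E[g_u\mid z_P]\bigr\|_2^2\le e^{-a^2d}(2/\gamma)^{|P|}\|g_u\|_1,\qquad\sum_P\|g_{u,P}\|_2^2\le\|g_u\|_1.
\]
Using the first bound for $|P|\le\xi d$ and the second for the remaining sets, we obtain
\begin{equation}\label{eq:noise}
\sum_Pe^{-\rho|P|}\|g_{u,P}\|_2^2\le\Bigl(e^{-a^2d}\bigl(2e/(\gamma\xi)\bigr)^{\xi d}+e^{-\xi^3d}\Bigr)\|g_u\|_1\le2e^{-\xi^3d}\|g_u\|_1.
\end{equation}

Let $A\,g'(z)$ be the expected number of pairs with second point $z$ after step~(iii). Let $\Delta$ be the $(n+1)\times(n+1)$ matrix with ones strictly above the diagonal and zeros elsewhere, and let $V\ce\mathrm{Id}+(\rho'/n)\Delta$. By~\eqref{eq:slide}, we have $g'_u\le\Lambda V^{\otimes I}g_u$ pointwise. Let $\Pi$ be the orthogonal projection onto the constants. Since $\Delta+\Delta^{\mathsf T}=(n+1)\Pi-\mathrm{Id}$ and $\|\Delta\|\le n$,
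\[
V^{\mathsf T}V\preceq(1+\rho'^2)\mathrm{Id}+\rho'(1+1/n)\Pi\preceq e^{\rho+3\rho^2}\bigl(\Pi+e^{-\rho}(\mathrm{Id}-\Pi)\bigr).
\]
Take tensor powers, apply~\eqref{eq:noise}, and sum over $u$. This gives
\[
\sum_zg'(z)^2\le2e^{(6\rho\gamma+3\rho^2-\xi^3)d}\,m_J\le e^{-\xi^3d/2}\,m_J.
\]
By~\eqref{eq:yside} and the Cauchy--Schwarz inequality,
\[
m_J/2\le9^{\kappa d}\Bigl(e^{-\xi^2ad/4}|F|+e^{-\xi^3d/4}\sqrt{m_J|F|}\Bigr).
\]
Hence $m_J\le16\cdot81^{\kappa d}e^{-\xi^3d/2}|F|$. There are at most $(e/\kappa)^{\kappa d}$ sets $J$, and $\kappa=\xi^4$, so $\sum_Jm_J\le e^{-\xi^3d/4}|F|$. Together with~\eqref{eq:many}, this proves the lemma.
\end{proof}

\section{Proof of the link-graph proposition}\label{sec:link}
Let $S$, $B$, and $G$ be as in Proposition~\ref{prop:link}, and let $X$ be given by Lemma~\ref{lem:triangles}. Let $W$ be the vertex set of a largest induced matching of $G$. Each point of $W$ has exactly one $\G_S$-neighbor in $W$, which we call its \emph{mate}. Lemma~\ref{lem:mis} gives
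\begin{equation}\label{eq:half}
\log_2\mis(G)\le|B|/2-0.01\,|B\sm W|+0.12\,\tau(G).
\end{equation}
By Lemma~\ref{lem:triangles}, the right-hand side is at most $N/2-0.01\,|Q\sm W|+o(N)$. Therefore
\begin{equation}\label{eq:Wlarge}
|Q\sm W|\le101\eps N\le202e^{-d/18}N.
\end{equation}
We first show that almost all edges of this matching have the same label. We then cover the troublesome edges with other labels by a small set, and finally count.

\subsection{The main label}
The \emph{corner} of a label is $b\ce s$ for $(s,+)$ and $b\ce\bar s$ for $(s,-)$. The \emph{split} of a labeled edge is $(x,s-x)$ for $\{x,s-x\}$, and $(x,\overline{x+s})$ for $\{x,x+s\}$. In both cases the two points of the split have sum $b$. Conversely, any two distinct points of $Q$ with sum $b$ form the split of an edge with that label. Since $b\in Q$, every split $(y,z)$ satisfies
\begin{equation}\label{eq:split}
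\delta(y)+\delta(z)\le0.
\end{equation}
A label is \emph{large} if $\prod_k(b_k/n)\ge e^{-d/100}$.

Let $\psi(t)\ce\max\{0,-\log(1000t)\}$, whose integral over the unit interval is $10^{-3}$. For $j\in[0,d]$, call $x\in Q$ \emph{$j$-typical} if
\[
|h(x)-d/2|\le d^{2/3}\qquad\text{and}\qquad\sum_{k\in[d]\sm\{j\}}\bigl(\psi(x_k/n)+\psi(1-x_k/n)\bigr)\le0.003d.
\]
By the law of large numbers, a $1-o_d(1)$ proportion of the points are $j$-typical. For $j\ge1$, this remains true when $x_j$ is fixed.

Suppose that an edge joins a $j$-typical point $x$ to a point $y$ with $|\delta(y)|\le10^{-6}$. The corner $b$ of its label satisfies $h(b)\ge(1-2\cdot10^{-6})d$, and $b\ge x$ or $b\ge\bar x$. Since $-\log t\le1000(1-t)+\psi(t)$ and $\psi$ is nonincreasing,
\begin{equation}\label{eq:volume}
\prod_{k\in[d]\sm\{j\}}(b_k/n)\ge e^{-d/200}.
\end{equation}

\begin{lemma}\label{lem:main}
There is exactly one large label. After a permutation of the coordinates, it has one of the following forms:
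\begin{enumerate}[(I)]
\item $(s,+)$, where $h(s)=d-o_d(1)$;
\item $(s,-)$, where $1/2-O(\eps)\le s_1/n\le1/2+o_d(1)$ and $h_1(s)=o_d(1)$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two large labels have corners $b$ and $b'$. At least $e^{-d/50}n^d$ points $x$ satisfy $x\le b$ and $x\le b'$. Each label assigns to $x$ a partner, $s-x$ or $x+s$, and does so injectively. Apart from $O(1)$ exceptions, $x$ and its two partners are distinct, so they cannot all lie in $W$. This contradicts~\eqref{eq:Wlarge}.

By~\eqref{eq:Wlarge}, at least $(1/2-o_d(1))N$ edges of the matching have two $0$-typical ends. Their labels are large by~\eqref{eq:volume}, so they all have the same label. If it is $(s,+)$, then $\prod_k(s_k/n)\ge1-o_d(1)$, which gives~(I).

If it is $(s,-)$, then $\prod_k(1-s_k/n)\ge1/2-o_d(1)$, so $h(s)\le0.7$. Let $s_1$ be the largest coordinate. The others are at most $0.35n$, whence $\prod_{k\ge2}(1-2s_k/n)\ge e^{-4h(s)}\ge e^{-3}$. No path $x,x+s,x+2s$ lies in $W$, so~\eqref{eq:Wlarge} gives $1-2s_1/n\le O(\eps)$. The other assertions in~(II) now follow from $\prod_k(1-s_k/n)\ge1/2-o_d(1)$.
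\end{proof}

We call this label \emph{main}, and from now on $s$ and $b$ denote its point and its corner. An edge of $\G_S$ is \emph{main} if it has this label, and \emph{secondary} if it has some other label. The split of a secondary edge always refers to a label that is not main. The quantity $|h(x)-d/2|$ changes by at most $1$ along a main edge.

\subsection{Covering the secondary edges}
Define the \emph{defect}
\[
\phi\ce|K\sm W|+|B\cap E|.
\]
Let $F_0$ consist of $K\sm W$ and its neighbors along main edges, so $|F_0|\le3\phi$. Let $U$ be the set of points of $Q$ in no main edge. Let $F_1$ consist of the ends of the edges that are both main and secondary, so $|F_1|\le2|S|=o(N)$. Put $F\ce F_0\cup U\cup F_1$.

The set $F$ meets every secondary edge $xy$ with both ends in $K'$. Indeed, suppose that $x,y\notin F$. Then $x$ has a main neighbor $x'\in K$, and $x,x',y\in W$. This forces $y=x'$, so $x\in F_1$, a contradiction.

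Call a secondary edge \emph{$a$-skew} if it avoids $E$ and its split has one point with $\delta\le-a$ and the other with $\delta\ge-\eta(a)$. For fixed $a$ and large $d$,
\begin{equation}\label{eq:skew}
\text{every matching of $a$-skew edges has at most $6|F|/d^3$ edges.}
\end{equation}
To see this, divide the matching into three classes: the sum edges, the difference edges for which the first point of the split has $\delta\le-a$, and the other difference edges. Lemma~\ref{lem:expansion} applies to the splits in each class, with the set $F\cup\bar F$.

\begin{lemma}\label{lem:uncovered}
The set $U$ is contained in a union of hyperplanes $\{x\in Q:x_k=t\}$ whose sizes add up to at most $19d\phi+o(N)$. In particular, $|F|\le20d\phi+o(N)$.
\end{lemma}

\begin{proof}
In case~(I), let $\omega_k\ce n-s_k$ for all $k$. In case~(II), let $\omega_1\ce\max\{0,2s_1-n-1\}$ and $\omega_k\ce s_k$ for $k\ge2$. A point $x\ne s/2$ is in a main edge if $x\le b$, and in case~(II) also if $x\ge s$. So $U$ is covered by at most $2d\omega_j+1$ hyperplanes, where $\omega_j$ is the largest of the $\omega_k$.

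Let $U'$ be the set of $j$-typical points $x$ with $b_j<x_j\le b_j+\omega_j$ and $x_k\le b_k$ for all $k\ne j$. In case~(II) with $j\ne1$, require also that $x_1\le0.4n$. Then $U'\subseteq U\cap K$, and $|U'|\ge\omega_j(n+1)^{d-1}/3$ by Lemma~\ref{lem:main}. Hence the hyperplanes have total size at most $6d|U'|+o(N)$.

At most $\phi$ points of $U'$ lie outside $W$ or have their mate in $E$. Consider any other $x\in U'$, with mate $y$. The edge $xy$ is secondary, because $x\in U$. If $|\delta(y)|>10^{-6}$, then this edge is $10^{-6}$-skew by~\eqref{eq:split}. By~\eqref{eq:skew}, this happens for at most $6|F|/d^3$ points $x$.

Suppose that $|\delta(y)|\le10^{-6}$, and let $b'$ be the corner of a label of $xy$. This label is not large, so~\eqref{eq:volume} gives $b'_j<0.4n\le b_j<x_j$. As $x\le b'$ fails, the label is a difference label with $y\le x$ and $y\le b'$. It follows that $y\le b$. Unless $y=s/2$, the main label gives $y$ a neighbor in $K$. This neighbor differs from $x\in U$, so it lies in $K\sm W$, and it determines $x$.

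Altogether $|U'|\le2\phi+6|F|/d^3+1$. Since $|F|\le3\phi+6d|U'|+o(N)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cover}
There are a number $a\le1/100$, bounded below by a positive absolute constant, and a set $Z_0$ with $|Z_0|\le10^{-4}\phi+o(N)$ such that the following holds. If a secondary edge avoids $Z_0\cup E$, then either both its ends have $|\delta|\le a$, or both points of its split have $\delta<-a$.
\end{lemma}

\begin{proof}
Let $a_0\ce1/100$ and $a_{i+1}\ce\eta(a_i)$. For $i\in[10^5]$, let $\Sigma_i\ce\{x:a_{i+1}<|\delta(x)|<a_{i-1}\}\subseteq K'$. Every point lies in at most two of these sets, so we can fix $i$ with $|F_0\cap\Sigma_i|\le6\cdot10^{-5}\phi$. Put $a\ce a_i$. By Hoeffding's inequality, $\Sigma_i$ contains an $e^{-\Omega(d)}$ proportion of each hyperplane $\{x_k=t\}$. Lemma~\ref{lem:uncovered} then gives $|U\cap\Sigma_i|\le o_d(1)\phi+o(N)$.

Let $Z_0$ consist of $F\cap\Sigma_i$, the vertices of a maximal matching of $a_i$-skew edges, and the vertices of a maximal matching of $a_{i-1}$-skew edges. Its size is as claimed, by~\eqref{eq:skew} and Lemma~\ref{lem:uncovered}.

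Take a secondary edge avoiding $Z_0\cup E$, and let $p\le q$ be the values of $\delta$ on its split. If $p\ge-a$, then $|p|,|q|\le a$ by~\eqref{eq:split}. It remains to exclude $p<-a\le q$. In that case, as the edge is neither $a_i$-skew nor $a_{i-1}$-skew, we have $-a_{i-1}<p\le q<-a_{i+1}$. Both ends then lie in $\Sigma_i$, so the edge meets $F\cap\Sigma_i$, a contradiction.
\end{proof}

\subsection{Completing the count}
\begin{proof}[Proof of Proposition~\ref{prop:link}]
Take $a$ and $Z_0$ from Lemma~\ref{lem:cover}. Let $w$ be the weighting with threshold $a$ whose type is the case that occurs in Lemma~\ref{lem:main}. Let $Z_1\ce\varnothing$ in case~(I), and $Z_1\ce\{x\notin C:s_1\le x_1\le n-s_1\}$ in case~(II). By Lemma~\ref{lem:main} and Hoeffding's inequality, $|Z_1|\le\eps N/100$. Put $Z\ce B\cap(Z_0\cup Z_1\cup E)$.

We claim that in $G-Z$ every neighbor of a light vertex is heavy. First consider a secondary edge whose ends are not both central. By Lemma~\ref{lem:cover}, it is either a sum edge with $\delta<-a$ at both ends, or a difference edge $x\le y$ with $\delta(x)<-a$ and $\delta(y)>a$. Neither end is central. For type I, at most one end is light. The same holds for type II, since a sum edge has $x_1+y_1\le n$ and a difference edge has $x_1\le y_1$.

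For main edges in case~(I), the claim follows from~\eqref{eq:split}. In case~(II), consider a main edge $\{x,x+s\}$ avoiding $Z_1$. If $x\notin C$, then $x_1<n/2$, and if $x+s\notin C$, then $x_1+s_1>n/2$. So a light end is either $x$ with $\delta(x)>a$, or $x+s$ with $\delta(x+s)<-a$. Since $\delta(x)\le\delta(x+s)$, the other end is heavy. This proves the claim.

Let $\nu$ be the matching number of $G[B\cap H]$. A maximal independent set of $G$ has at most $2^{|Z|+|B\cap H|}(3/4)^{\nu}$ possible intersections with $Z\cup H$. Fix this intersection, and delete $Z\cup H$ and the neighbors of the chosen vertices. The rest of the set is a maximal independent set of the remaining graph, in which all light vertices are isolated. Applying Lemmas~\ref{lem:mis} and~\ref{lem:triangles} to $G[B\cap C]$, we obtain
\begin{equation}\label{eq:cover}
\log_2\mis(G)\le|Z|+|B\cap H|-0.4\nu+|B\cap C|/2+0.12\,|X\cap C|+o(N).
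\end{equation}

Next, every triangle of $G-Z$ has two heavy vertices or lies in $C$. By the claim, any other triangle would have one heavy vertex $x$ and two central vertices. Both edges at $x$ would be main by Lemma~\ref{lem:cover}, so the triangle would be $\{x-s,x,x+s\}$. Its third edge would give $2s\in S$ or $2x\in S$, which admissibility forbids. Hence
\[
\tau(G)\le|Z|+\nu+|X\cap C|+o(N).
\]
Insert this into~\eqref{eq:half}, and add $1-\lambda$ times the result to $\lambda$ times~\eqref{eq:cover}. The coefficient of $\nu$ is negative, so Lemma~\ref{lem:triangles} gives
\[
\log_2\mis(G)\le\sum_{x\in B}w(x)+\frac34|Z|+0.27\,|C\sm B|-\frac{|B\sm W|}{300}+o(N).
\]
We have $|Z|\le10^{-4}\phi+|Z_1|+|B\cap E|+o(N)$ and $\phi\le|K\sm B|+|B\sm W|+|B\cap E|$. Therefore
\[
\log_2\mis(G)\le\val_w(B)+|Z_1|-10^{-4}\phi+o(N).
\]
This proves alternative~(2) in case~(II). In case~(I), we have $|U|\ge(1-\min_js_j/n)N-o(N)$, and Lemma~\ref{lem:uncovered} gives alternative~(1).
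\end{proof}

\section{Proof of the weighted extremal proposition}\label{sec:weight}
We follow the method of Lepsveridze and Sun~\cite{LS} and of Keevash and Lim~\cite{KL}, with different weights and with three sets in place of one. It rests on the following theorem.

\begin{lemma}[Keevash--Lim {\cite[Theorem~1.5]{KL}}]\label{lem:coupling}
Let $R_1,R_2,R_3$ be nonnegative integers with sum $Dn$. There are random points $x^1,x^2,x^3\in[0,n]^D$ with sum $(n,\dots,n)$ such that each $x^i$ is uniformly distributed on the points with coordinate sum $R_i$.
\end{lemma}

\subsection{An inequality for three sets}
Let $f_D$ and $\Phi_D$ be the density and the distribution function of a sum of $D$ independent uniform variables on the unit interval. Both functions are log-concave, and $f_D$ is symmetric about $D/2$. Let $\theta$ minimize $\int_0^1e^{\theta(1/3-t)}\,dt$. Equivalently, $1/\theta-1/(e^\theta-1)=1/3$, which gives $\theta>2$. As $D\to\infty$, uniformly for bounded $t$,
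\begin{equation}\label{eq:ratio}
\frac{\Phi_D(D/3+t)}{\Phi_D(D/3)}\to e^{\theta t}\qquad\text{and}\qquad\frac{f_D(D/3+t)}{f_D(D/3)}\to e^{\theta t}.
\end{equation}
Indeed, by Cram\'er's theorem, the concave functions $x\mapsto D^{-1}\log\Phi_D(Dx)$ converge near $1/3$ to a differentiable function whose derivative at $1/3$ is $\theta$. Concavity then gives $f_D/\Phi_D\to\theta$ at the points $D/3+t$, and both limits follow.

Fix $j\in[D]$. For a real number $r$ and $x\in[0,n]^D$, let
\[
\chi_r(x)\ce\begin{cases}1,&h_j(x)\le r<h(x),\\0.6\,e^{r-h_j(x)},&r<h_j(x)\le D/2+1,\\0,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:three}
Let $D$ be sufficiently large, and let $r_1+r_2+r_3=D$ with $|r_i-D/3|\le1$. If $A_1,A_2,A_3\subseteq[0,n]^D$ satisfy $(n,\dots,n)\notin A_1+A_2+A_3$, then
\[
\sum_{i=1}^3\frac1{f_D(r_i)}\Bigl(|A_i\cap\{h\le r_i\}|+9\,|A_i\cap\{h\le r_i-10\}|-\sum_{x\notin A_i}\chi_{r_i}(x)\Bigr)\le o(n^D).
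\]
\end{lemma}

\begin{proof}
A \emph{fiber} is a line in direction $j$. Its \emph{base} is the vector of its other $D-1$ coordinates, and its \emph{level} is the sum of these coordinates. If the bases of fibers $P_1,P_2,P_3$ add up to $(n,\dots,n)$, then
\begin{equation}\label{eq:fiber}
|A_1\cap P_1|+|A_2\cap P_2|+|A_3\cap P_3|\le2(n+1),
\end{equation}
as in~\cite[Lemma~2.3]{LS}. This is clear if $A_3\cap P_3$ is empty. Otherwise, let $c$ be the least $j$th coordinate in $A_3\cap P_3$. Then $A_3$ misses $c$ points of $P_3$, and each of the $n+1-c$ pairs in $P_1\times P_2$ whose $j$th coordinates add up to $n-c$ contains a further missing point.

Choose integers $R_i=r_in+O(1)$ with sum $Dn$. The number of fibers of level $k$ is $\ell(k)=(f_{D-1}(k/n)+o(1))n^{D-2}$, uniformly in $k$. Let $Y_i$ be the union of the fibers with levels from $R_i-n$ to $R_i$. There are $m_i=(f_D(r_i)+o(1))n^{D-1}$ such fibers, and each contains exactly one point with coordinate sum $R_i$.

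Average~\eqref{eq:fiber} over the fibers through the points $x^1,x^2,x^3$ of Lemma~\ref{lem:coupling}. In these three fibers, exactly $2n$ points in total lie above the respective $x^i$. Hence
\begin{equation}\label{eq:boundary}
\sum_{i=1}^3\frac1{m_i}\Bigl(|A_i\cap Y_i\cap\{h\le R_i/n\}|-|(Y_i\sm A_i)\cap\{h>R_i/n\}|\Bigr)\le2.
\end{equation}

It remains to handle the lower fibers. Let $\alpha_i(k)$ be the density of $A_i$ in the fibers of level $k$. Given a level $k=R_1-n-p$ with $p\ge1$, put $k_2\ce R_2+\lfloor p/2\rfloor$ and $k_3\ce R_3+\lceil p/2\rceil$. Lemma~\ref{lem:coupling} in dimension $D-1$ and~\eqref{eq:fiber} give
\[
\alpha_1(k)\le(1-\alpha_2(k_2))+(1-\alpha_3(k_3)).
\]
Let $t\ce p/n$. Let $\sigma\ce10$ if $t\ge8$ and $\sigma\ce1$ otherwise, so $\sigma\le e^t$. Multiply the last inequality by $\sigma(n+1)\ell(k)/m_1$. A point of level $k_2$ outside $A_2$ then has coefficient $1/m_2$ times
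\[
\sigma\cdot\frac{f_{D-1}(r_1-1-t)}{f_{D-1}(r_1)}\cdot\frac{f_{D-1}(r_1)f_D(r_2)}{f_{D-1}(r_2)f_D(r_1)}\cdot\frac{f_{D-1}(r_2)}{f_{D-1}(r_2+t/2)}+o(1).
\]
The first fraction is at most $e^{-2(1+t)}$, by~\eqref{eq:ratio} and log-concavity. The second is at most $1.1$, by~\eqref{eq:ratio}. The third is at most $1$, by symmetry and unimodality, since $r_2+t/2\le D/2+1$. So the displayed quantity is at most $0.15e^{-t}+o(1)$, and the same holds for $A_3$.

Repeat this with $A_2$ and $A_3$ in the role of $A_1$. Each level of each set appears on the right-hand side at most four times. A point $x\notin A_i$ of level above $R_i$ therefore has total coefficient at most $(\chi_{r_i}(x)+o(1))/m_i$. Add all these inequalities to~\eqref{eq:boundary} and multiply by $n^{D-1}$. Rounding affects only $O(n^{D-1})$ points, so the lemma follows.
\end{proof}

\subsection{The two weightings}
\begin{proof}[Proof of Proposition~\ref{prop:weight}~(1)]
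Apply Lemma~\ref{lem:three} with $D=d$, $A_1=A_2=B$, $A_3=\bar B$, and $r_i=d/3$, and multiply by $f_d(d/3)/3$. With $\mu(x)\ce\frac23\chi_{d/3}(x)+\frac13\chi_{d/3}(\bar x)$, we get
\begin{equation}\label{eq:charge}
\sum_{x\in B\sm T}w(x)+|B\cap E|\le\sum_{x\in T\sm B}\mu(x)+o(N).
\end{equation}
Outside $C$, at most one of the two terms of $\mu$ is nonzero. Hence $\mu\le w$ on $T\sm C$ and $\mu\le0.6w$ on $\Gamma_j\sm C$. On $C$, we have $\mu=o_d(1)$. Since $w\ge1/3$ and $C\subseteq K\subseteq\Gamma_j$,
\[
\mu+0.27\cdot\mathbf 1_C+0.001\cdot\mathbf 1_K+0.1\cdot\mathbf 1_{\Gamma_j}\le w\qquad\text{on }T.
\]
Therefore $\val_w(B)+|\Gamma_j\sm B|/10\le\sum_{x\in T}w(x)+o(N)$. The last sum equals $|T|/2$, because $w(x)+w(\bar x)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}~(2)]
Let $D\ce d-1$. By~\eqref{eq:ratio}, there is $u=D/3+(\log2)/(3\theta)+o_d(1)$ with $f_D(u)=2f_D(D-2u)$. Let $T'\ce\{x\in Q:u<h_1(x)<2u\}$. We write the points of $Q$ as $x=(x_1,x')$.

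Choose $k$ uniformly from $[0,n]$, and let $(t_1,t_2,t_3)$ be a uniformly random permutation of $(\lfloor k/2\rfloor,\lceil k/2\rceil,n-k)$. For all but $O(1)$ values of $t$, we have $\mathbb P(t_i=t)=2\omega(t)/(n+1)$, where $\omega(t)\ce5/6$ for $t\le n/2$ and $\omega(t)\ce1/6$ for $t>n/2$. Note that $w(x)=\omega(x_1)$ when $\delta(x)<-a$, and $w(x)=\omega(n-x_1)$ when $\delta(x)>a$.

Apply Lemma~\ref{lem:three} to the sections of $B$, $B$, and $\bar B$ with first coordinates $t_1$, $t_2$, and $t_3$, taking $(r_1,r_2,r_3)=(u,u,D-2u)$. Multiply by $(n+1)f_D(u)/4$ and take expectations. Since $9\omega\ge1$, we obtain~\eqref{eq:charge} with $T'$ in place of $T$ and with
\[
\mu(x)\ce\omega(x_1)\chi_u(x')+\omega(n-x_1)\chi_{D-2u}(\overline{x'}).
\]
As before, $\mu\le w$ on $T'\sm C$, $\mu\le0.6w$ on $K\sm C$, and $\mu=o_d(1)$ on $C$. Since $w\ge1/6$ and $K\subseteq T'$,
\[
\val_w(B)\le\sum_{x\in T'}w(x)+o(N)=|T'|/2+o(N).
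\]

Finally, we compare $T'$ with $T$. By~\eqref{eq:ratio}, the limiting density of $Q\sm T'$ is
\[
\Phi_D(u)+\Phi_D(D-2u)=\bigl(2^{1/3}+2^{-2/3}+o_d(1)\bigr)\Phi_D(D/3)\ge1.88\,\Phi_D(D/3).
\]
On the other hand, by~\eqref{eq:ratio} and the minimizing property of $\theta$,
\[
\eps=2\int_0^1\Phi_D(d/3-t)\,dt\le(2+o_d(1))\,\Phi_D(D/3)\int_0^1e^{2(1/3-t)}\,dt\le1.69\,\Phi_D(D/3).
\]
Hence $|T'|/2\le(1-1.1\eps)N/2=v_dN/2-\eps N/20$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
We have not computed $d_0$, and the repeated use of Lemma~\ref{lem:expansion} in Lemma~\ref{lem:cover} makes it very large. We conjecture that Theorem~\ref{thm:main} holds for every $d\ge2$. The exponent would then be $5/18$ for $d=2$ and $1/3$ for $d=3$. The case $d=1$ is an exception, since $v_1/2=1/6<1/4$. The obstacle in small dimensions is that~\eqref{eq:Wlarge} becomes too weak to single out a main label.

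It would also be interesting to replace $o(n^d)$ in Theorem~\ref{thm:main} by $O_d(n^{d-1})$, matching the precision obtained in~\cite{Gh,Luo} for all sum-free sets. The first loss in our argument is the removal lemma in Lemma~\ref{lem:reduction}. Luo's entropy method avoids this tool, but it would have to be adapted to use maximality, which is not inherited by subsets.

\appendix
\section{The upper bound for every $d\ge3$}\label{app:all}
We use the linear programming bound of Keevash and Lim~\cite[Section~4]{KL}; see also~\cite[Section~2.1]{Luo}. Let $d\ge3$ and let $n$ be even. If real numbers $0\le a_v\le n+1$, indexed by $v\in[0,n]^{d-1}$, satisfy $a_u+a_v+a_{u+v}\le2(n+1)$ whenever $u+v\in[0,n]^{d-1}$, then $\sum_va_v\le c_dn^d+O_d(n^{d-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:reduction}, it suffices to show that every sequence of admissible pairs has a subsequence along which $\log_2\mis(\G_S[B])\le c_dN/2+o(N)$. Enlarging the cube if necessary, we may assume that $n$ is even.

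Regard functions on $Q$ as step functions on the unit cube, and pass to a subsequence along which $\mathbf 1_B$ converges weakly to a function $\beta$. By a diagonal argument, we can let $\zeta\ge1/\log n$ tend to $0$ so slowly that $\beta_r$ and $\beta_{r'}$ both converge to $\beta$ in $L^1$, where $r\ce\lceil\zeta n\rceil$ and $r'\ce\lceil\zeta^2n\rceil$. Define $X$ as in Lemma~\ref{lem:triangles} with this $r$, and let $Y\ce\{x\in Q:\beta_{r'}(x)>0\}$. Then
\[
\frac{|X|}N\le\int_{\{\beta\le5/9\}}\beta+o(1)\qquad\text{and}\qquad\frac{|Y|}N\ge\vol\{\beta>0\}-o(1).
\]
It follows that $|Y|\ge|B|+\frac45|X|-o(N)$.

Suppose that $x+y=z$ and that one of these three points lies in $Y$. That point is within $\ell_\infty$-distance $r'=o(r)$ of $B$. Since $B$ is sum-free, the values of $\beta_r$ at the other two points add up to at most $1+o(1)$. Now consider three fibers with bases $u$, $v$, and $u+v$. The argument for~\eqref{eq:fiber} shows that the sum of $\mathbf 1_Y$ over any one of them and of $\beta_r$ over the other two is at most $2n+o(n)$. Averaging over the three choices, we see that the fiber sums of $(1-o(1))(\frac23\beta_r+\frac13\mathbf 1_Y)$ satisfy the linear constraints above. Hence
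\[
|B|+\tfrac4{15}|X|\le\tfrac23|B|+\tfrac13|Y|+o(N)\le c_dN+o(N).
\]
Lemmas~\ref{lem:mis} and~\ref{lem:triangles} now give $\log_2\mis(\G_S[B])\le|B|/2+0.12\,|X|+o(N)\le c_dN/2+o(N)$.
\end{proof}

\end{document}
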